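\documentclass[nofootinbib,amsmath,amssymb,floatfix]{revtex4-1}

\begin{document}

\title{CUT-OFF INDEPENDENT FROZEN QCD COUPLINGS FROM THE LADDER INTERCEPTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ermolaev, Greco and Troyan estimated the frozen QCD couplings of the double-logarithmic (DL) and single-logarithmic (SL) approximations using the Principle of Minimal Sensitivity and an averaging rule. We replace these estimates by exact statements. We define the frozen coupling as the constant that reproduces the intercept of the evolution equation with running coupling, and prove that it stays finite when the infrared cut-off $\mu$ is lowered to the Landau pole. For the non-singlet DL ladder its supremum over $\mu$ is exactly $18\pi C_F/(11N-2n_f)^2$, which is $0.103$ at $n_f=3$, against the earlier $0.22$. For the leading-order BFKL equation the supremum is $1/(bL_*)$ with $4.47<L_*<4.57$, which is $0.309\pm0.004$ at $n_f=3$. At every cut-off the SL frozen coupling obeys $1/\alpha^{SL}\geq 1/\alpha_s(\mu^2)+4.47\,b$. Hence the BFKL intercept with running coupling never exceeds $0.83$ at $n_f=3$, contrary to the statement in the literature that it can be made arbitrarily large by lowering the cut-off.
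\end{abstract}

\maketitle

\section{Introduction}

Leading-logarithmic resummations are usually carried out at fixed $\alpha_s$, and the value of this frozen coupling has to be supplied afterwards. It is a different quantity from the infrared limit of an effective charge, reviewed in Ref.~\cite{deur}. Ermolaev, Greco and Troyan~\cite{egt} proposed to find it without using data. In the Double-Logarithmic Approximation (DLA) they applied the Principle of Minimal Sensitivity (PMS)~\cite{pms}, which amounts to maximizing the Born term of the effective coupling over the infrared cut-off $\mu$. For a time-like argument this gave
\begin{equation}\label{pmsval}
\alpha_s^{DLT}=\frac{6}{11N-2n_f}\qquad\mbox{at}\quad \mu_0=\Lambda e^{\pi/2}.
\end{equation}
In the Single-Logarithmic Approximation (SLA) they averaged the coupling and estimated its maximal values as $0.11$ for a time-like argument and $1/(4.33\,b)$ for a space-like one, where $b=(11N-2n_f)/(12\pi)$. They stressed that PMS is only a prescription and that the SL estimates lack a theoretical basis. A maximization over $\mu$ is also used for the intercepts in Refs.~\cite{egtint,et}.

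For the BFKL equation~\cite{bfkl} with running coupling, the intercept $\Delta$ has been studied numerically and variationally for particular infrared regularizations (see e.g. Refs.~\cite{hr,braun,ccss,lls}). The general analytic information known to us is the pair of Collins--Kwieci\'nski bounds~\cite{ck}. In Ref.~\cite{gms} they are stated, for a coupling which vanishes below $\mu$, as
\begin{equation}\label{ckb}
\frac{3.6}{\pi}\,\alpha_s(\mu^2)\leq\Delta\leq\frac{12\ln2}{\pi}\,\alpha_s(\mu^2),
\end{equation}
and it is concluded there that $\Delta$ can be arbitrarily large. If this were so, no maximal SL frozen coupling would exist.

In the present paper we show that the maximal couplings exist in both approximations. We find the DL one in closed form and enclose the SL one within about $\pm1\%$. Neither PMS nor an averaging rule is used, and every decimal number in the proofs is the value of an explicit closed expression.

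Several of our tools come from earlier work. Running coupling turns the fixed cut of a ladder into Regge poles~\cite{lov,kw,kl}. Equations of the Coulomb type for quark ladders appear in Refs.~\cite{mt,god}, and series of $\Lambda$-independent intercepts were obtained in Refs.~\cite{lov,god} for other Bethe-Salpeter kernels. The new point in DLA is that the time-like argument and the cut-off together fix the boundary condition, which yields a sharp bound valid for all $\mu$. In SLA we use an integral operator diagonalized by Tuck~\cite{tuck}, whose connection with BFKL-type equations is known~\cite{mo,fpo}, and the method of Temple~\cite{temple}. To our knowledge, the finiteness of the BFKL intercept at the Landau pole and its limiting value are new.

The evolution equations are specified in Sect.~II and the frozen couplings are defined in Sect.~III. We calculate them in Sect.~IV for DLA and in Sect.~V for SLA. Sects.~VI and VII compare the results with the earlier estimates. Sect.~VIII describes their range of validity, and Sect.~IX is a summary.

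\section{Running QCD coupling in the evolution equations}

\subsection{Parametrization of the coupling}

Let $\eta=\ln(\mu^2/\Lambda^2)>0$, and let $\alpha(t)$ denote the coupling at the scale $\mu^2e^t$. We call a coupling admissible if it is bounded and
\begin{equation}\label{adm}
\alpha(t)\leq\frac{1}{b(\eta+t)},\qquad t\geq0.
\end{equation}
This class contains the following couplings.

\textbf{(i)} The one-loop coupling, for which Eq.~(\ref{adm}) is an equality.

\textbf{(ii)} Any higher-loop coupling whose $\beta$-function coefficients all have the sign of the first one. Then $d\alpha^{-1}/dt\geq b$, so Eq.~(\ref{adm}) holds with $\eta$ defined as $1/(b\alpha_s(\mu^2))$.

\textbf{(iii)} The effective coupling of Ref.~\cite{egt}, which includes the $\pi^2$-terms:
\begin{equation}\label{aeff}
\alpha_{eff}(t)=\frac1b\left[\frac{\eta}{\eta^2+\pi^2}-\frac1\pi\arctan\frac{\pi}{\eta}+\frac1\pi\arctan\frac{\pi}{\eta+t}\right].
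\end{equation}
Indeed, with $\vartheta=\arctan(\pi/\eta)$ the first two terms in the brackets add up to $(\sin\vartheta\cos\vartheta-\vartheta)/\pi<0$, and the third is less than $1/(\eta+t)$. The third term alone, used in Ref.~\cite{egt} for SLA, is therefore admissible too.

\subsection{The non-singlet DL ladder}

At fixed coupling the DL contributions to $F_1^{NS}$ come from the quark ladder~\cite{emr}. Consider a rung in which a quark with transverse momentum $k'$ turns into one with transverse momentum $k$ and keeps a fraction $z$ of the longitudinal momentum. The DL region is $k'^2<k^2/z$, and the argument of the coupling is $k^2/z$~\cite{egt,egtalpha}. Put $\rho=\ln(k^2/\mu^2)\geq0$ and $y=\ln(1/z)$, and let $Y$ be the total rapidity. Iterating this rung gives the Bethe-Salpeter equation
\begin{equation}\label{dleq}
F(Y,\rho)=F_0(Y,\rho)+\int_0^Ydy\,a(\rho+y)\int_0^{\rho+y}d\rho'\,F(Y-y,\rho'),\qquad a(t)=\frac{C_F}{2\pi}\,\alpha(t).
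\end{equation}

\subsection{The BFKL equation}

In SLA we take $\alpha>0$ and use the forward, azimuthally symmetric equation
\begin{equation}\label{bfkleq}
\frac{\partial F(k^2)}{\partial Y}=\frac{N\alpha(t)}{\pi}\int_0^\infty\frac{dk'^2}{k'^2}\left[\frac{k'^2F(k'^2)-k^2F(k^2)}{|k^2-k'^2|}+\frac{k^2F(k^2)}{\sqrt{4k'^4+k^4}}\right],\qquad t=\ln\frac{k^2}{\mu^2}>0,
\end{equation}
with $F=0$ for $k<\mu$. For an input supported above the cut-off, this is the linear equation of Ref.~\cite{gms} with the coupling set to zero below $\mu$.

\section{Theoretical grounds for the frozen couplings}

The intercept $\Delta$ is the position of the rightmost singularity of the Green function in the variable $\omega$ conjugate to $Y$. We put $\Delta=0$ if there is no singularity at $\Re\omega>0$. At constant $\alpha$, Eqs.~(\ref{dleq}) and (\ref{bfkleq}) have the familiar intercepts $\sqrt{2\alpha C_F/\pi}$ and $4\ln2\,N\alpha/\pi$. Hence exactly one constant coupling gives the same exponent of high-energy growth as the running one:
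\begin{equation}\label{def}
\alpha^{DL}(\mu)=\frac{\pi\,\Delta_{DL}^2(\mu)}{2C_F},\qquad
\alpha^{SL}(\mu)=\frac{\pi\,\Delta_{SL}(\mu)}{4N\ln2}.
\end{equation}
Here $\Delta_{DL}$ and $\Delta_{SL}$ are the intercepts of the two equations with running coupling.

As in Ref.~\cite{egt}, we remove the cut-off by maximizing over it, but we maximize the exact quantities (\ref{def}). We denote by $\alpha_*^{DL}$ and $\alpha_*^{SL}$ their suprema over all $\eta>0$ and all admissible couplings. It is not obvious that these are finite, since $\alpha_s(\mu^2)\to\infty$ as $\eta\to0$.

\section{Frozen coupling for Double-Logarithmic Approximation}

\subsection{Reduction to a Schr\"odinger equation}

Write $\int_0^\infty dYe^{-\omega Y}F(Y,\rho)=e^{\omega\rho/2}f(\rho)$ with $\Re\omega>0$, and use $t=\rho+y$ as the integration variable. Eq.~(\ref{dleq}) becomes an equation in $L^2(0,\infty)$:
\begin{equation}\label{uau}
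f=f_0+U^TaU\,f,\qquad (Uf)(t)=\int_0^td\rho\,e^{-\omega(t-\rho)/2}f(\rho),
\end{equation}
where $U^T$ has the transposed kernel. Integrating over $\rho$ from $0$ to $\min(t,t')$ gives the kernel of $G=UU^T$:
\begin{equation}
G(t,t')=\frac1\omega\left[e^{-\omega|t-t'|/2}-e^{-\omega(t+t')/2}\right].
\end{equation}
This is the Green function of $-d^2/dt^2+\omega^2/4$ which vanishes at $t=0$.

For bounded operators $P$ and $Q$, the operators $1-PQ$ and $1-QP$ are invertible together. So $1-U^TaU$ is invertible if and only if $1-aG=(H+\omega^2/4)\,G$ is, where
\begin{equation}\label{ham}
H=-\frac{d^2}{dt^2}-a(t),\qquad \psi(0)=0.
\end{equation}
The singularities at $\Re\omega>0$ are therefore the points where $-\omega^2/4$ lies in the spectrum of $H$. They are real because $H$ is self-adjoint. The variational principle now gives
\begin{equation}\label{dlvar}
\frac{\Delta_{DL}^2}{4}=\sup_{\psi(0)=0}\frac{\int_0^\infty dt\,(a\psi^2-\psi'^2)}{\int_0^\infty dt\,\psi^2}
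\end{equation}
if the right-hand side is positive, and $\Delta_{DL}=0$ otherwise. A constant $a$ gives $\Delta_{DL}=2\sqrt a$, as it should.

\subsection{Value of the DL coupling}

Let
\begin{equation}
c=\frac{C_F}{2\pi b}=\frac{6C_F}{11N-2n_f},
\end{equation}
so that Eq.~(\ref{adm}) reads $a\leq c/(\eta+t)$. For any $g\geq0$ and $\psi(0)=0$, integration by parts gives
\begin{equation}\label{coul}
\int_0^\infty dt\left[\psi'^2-\frac gt\psi^2+\frac{g^2}{4}\psi^2\right]=\int_0^\infty dt\left[\psi'-\Big(\frac1t-\frac g2\Big)\psi\right]^2\geq0.
\end{equation}
For $0\leq\theta\leq1$ the Cauchy--Schwarz inequality gives $1/(\eta+t)\leq\theta^2/t+(1-\theta)^2/\eta$. Inserting this in Eq.~(\ref{dlvar}) and using Eq.~(\ref{coul}) with $g=\theta^2c$, we obtain for every admissible coupling
\begin{equation}\label{dlbound}
\Delta_{DL}^2\leq\theta^4c^2+\frac{4c\,(1-\theta)^2}{\eta}.
\end{equation}
Taking $\theta$ slightly below $1$ shows that $\Delta_{DL}<c$ for every $\eta>0$.

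The constant $c$ cannot be lowered. Take the one-loop coupling and $\psi=te^{-ct/2}$, for which Eq.~(\ref{coul}) with $g=c$ is an equality. By monotone convergence the ratio in Eq.~(\ref{dlvar}) tends to $c^2/4$ as $\eta\to0$. We have proved that
\begin{equation}\label{dlres}
\sup\Delta_{DL}=\frac{6C_F}{11N-2n_f},\qquad
\alpha_*^{DL}=\frac{18\pi C_F}{(11N-2n_f)^2}.
\end{equation}
For $N=3$, $n_f=3$ these are $8/27$ and $24\pi/729\approx0.103$. For $n_f=4$ they are $8/25$ and $24\pi/625\approx0.121$.

For the one-loop coupling one can also treat any finite cut-off exactly. The decaying solution of $H\psi=-\omega^2\psi/4$ is the Whittaker function $W_{c/\omega,1/2}(\omega(\eta+t))$. Thus $\Delta_{DL}(\mu)$ is the largest root of $W_{c/\omega,1/2}(\omega\eta)=0$.

\section{Frozen coupling for Single-Logarithmic Approximation}

\subsection{Finiteness at the Landau pole}

Put $u=\mu^2/k^2=e^{-t}$ and $F=u\,\phi(u)$, with $\phi=0$ for $u>1$. Eq.~(\ref{bfkleq}) becomes $\partial\phi/\partial Y=(N\alpha/\pi)\,\chi\phi$, where
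\begin{equation}\label{chiu}
(\chi\phi)(u)=\int_0^\infty dv\left[\frac{\phi(v)-\phi(u)}{|u-v|}+\frac{\phi(u)}{\sqrt{4u^2+v^2}}\right].
\end{equation}
The terms with $\phi(u)$ can be partly integrated:
\[
\lim_{R\to\infty}\left[\int_0^R\frac{dv}{\sqrt{4u^2+v^2}}-\int_1^R\frac{dv}{v-u}\right]=\ln\frac{1-u}{u}.
\]
With $L_1=-\ln(1-u)$ we therefore have, on $0<u<1$,
\begin{equation}\label{chid}
\chi=t-L_1-D,\qquad (D\phi)(u)=\int_0^1dv\,\frac{\phi(u)-\phi(v)}{|u-v|}.
\end{equation}
We write $\langle O\rangle=\int_0^1du\,\phi\,O\phi$, without normalizing $\phi$. Two facts will be needed.

\textbf{(i)} Since $\int du\,\phi^2$ is proportional to $\int dk^2F^2$, the operator $\chi$ is the restriction to $k>\mu$ of the usual self-adjoint BFKL kernel. Its eigenvalues $2\psi(1)-2\Re\psi(1/2+i\nu)$, where $\psi$ is the digamma function, do not exceed $4\ln2$. Hence
\begin{equation}\label{chimax}
\langle\chi\rangle\leq4\ln2\,\langle1\rangle.
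\end{equation}

\textbf{(ii)} The operator $D$ is symmetric, and $Du^n=2h_nu^n+\mbox{lower powers}$, with $h_n=\sum_{j=1}^n1/j$. So its eigenfunctions are the orthonormal Legendre polynomials $p_n$ on $(0,1)$, with eigenvalues $2h_n=0,2,3,\dots$~\cite{tuck}.

The generator $(N\alpha/\pi)\chi$ is self-adjoint in the scalar product with weight $1/\alpha$, and the intercept is the top of its spectrum. Thus
\begin{equation}\label{slvar}
\Delta_{SL}=\frac N\pi\sup_\phi\frac{\langle\chi\rangle}{\langle1/\alpha\rangle},\qquad
\frac{1}{\alpha^{SL}}=4\ln2\inf_{\langle\chi\rangle>0}\frac{\langle1/\alpha\rangle}{\langle\chi\rangle}.
\end{equation}
Define the pure numbers
\begin{equation}
\lambda=\sup_\phi\frac{\langle\chi\rangle}{\langle t\rangle},\qquad L_*=\frac{4\ln2}{\lambda}.
\end{equation}
Both $D$ and $L_1$ are non-negative, so Eq.~(\ref{chid}) shows at once that $\lambda\leq1$. For an admissible coupling $\langle1/\alpha\rangle\geq b\langle t\rangle+b\eta\langle1\rangle$. Eqs.~(\ref{chimax}) and (\ref{slvar}) then give
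\begin{equation}\label{shift}
\frac{1}{\alpha^{SL}(\mu)}\geq b\,(\eta+L_*).
\end{equation}
For the one-loop coupling and each fixed $\phi$, the ratio $\langle1/\alpha\rangle/\langle\chi\rangle$ tends to $b\langle t\rangle/\langle\chi\rangle$ as $\eta\to0$. So Eq.~(\ref{shift}) is saturated in this limit:
\begin{equation}\label{slstar}
\alpha_*^{SL}=\frac{1}{bL_*},\qquad \sup\Delta_{SL}=\frac{12N\lambda}{11N-2n_f}.
\end{equation}

The reason for the finiteness is visible in Eq.~(\ref{chid}). The potential $t-L_1=\ln(k^2/\mu^2-1)$ is negative for $k^2<2\mu^2$. A distribution concentrated near the cut-off loses more through the virtual terms than it gains through real emission, however large the coupling is there. It remains to calculate $\lambda$.

\subsection{Lower bound on $\lambda$}

Let $L_2=\mathrm{Li}_2(u)$ and $\zeta_n=\zeta(n)$. We have $D1=0$ and $Du=2u-1$. Splitting the integral in Eq.~(\ref{chid}) at $v=u$ gives
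\[
Dt=-\zeta_2+t^2/2+\mathrm{Li}_2(1-u)=t^2/2-tL_1-L_2 .
\]
Therefore
\begin{equation}\label{action}
\chi\,1=t-L_1,\qquad \chi\,t=\frac{t^2}{2}+L_2,\qquad \chi\,u=1-2u+u(t-L_1).
\end{equation}
The integrals we need are $\int_0^1du\,u^mt^k=k!/(m+1)^{k+1}$ and
\[
\int_0^1du\,u^mt^kL_j=\sum_{n\geq1}\frac{k!}{n^j(n+m+1)^{k+1}}.
\]
Partial fractions give the following values of the last sum.
\begin{center}
\begin{tabular}{c|c|c}
$u^mt^k$ & $j=1$ & $j=2$\\ \hline
$1$ & $1$ & $\zeta_2-1$\\
$t$ & $2-\zeta_2$ & $2\zeta_2-3$\\
$t^2$ & $6-2\zeta_2-2\zeta_3$ & $6\zeta_2+2\zeta_3-12$\\
$u$ & $3/4$ & $\zeta_2/2-3/8$\\
$ut$ & $1-\zeta_2/2$ & $\zeta_2/2-11/16$\\
$ut^2$ & $17/8-\zeta_2/2-\zeta_3$ & \\
$u^2$ & $11/18$ & \\
$u^2t$ & $71/108-\zeta_2/3$ &
\end{tabular}
\end{center}
For the trial function
\begin{equation}\label{trial}
\phi_0=2+t-\frac65\,u
\end{equation}
they yield
\begin{equation}\label{moments}
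\langle1\rangle=7.48,\qquad\langle t\rangle=16.36,\qquad\langle\chi\rangle=4.8\,\zeta_2+2.04\approx9.935684.
\end{equation}
Hence $\lambda>0.6073$.

\subsection{Upper bound on $\lambda$}

We prove that the self-adjoint operator
\begin{equation}
A=0.62\,t-\chi
\end{equation}
is positive, which gives $\lambda\leq0.62$. The proof has three steps.

\textbf{Step 1. The spectrum of $A$ below $0.41$ consists of at most one eigenvalue.} By Eqs.~(\ref{chid}) and (\ref{chimax}),
\begin{equation}\label{split}
A=0.62\,(D+L_1)-0.38\,\chi\geq0.62\,(D+L_1)-1.52\ln2.
\end{equation}
The elementary inequality $L_1\geq2u/(2-u)$ implies $\int_0^1du\,u^2/L_1\leq1/3$. By the Cauchy--Schwarz inequality,
\[
\langle L_1\rangle\geq3\left(\int_0^1du\,u\,\phi\right)^2 .
\]
Now $u=p_0/2+p_1/(2\sqrt3)$. So $D+L_1$ is bounded below by an operator which equals $2h_n\geq3$ on each $p_n$ with $n\geq2$, and which acts on $p_0,p_1$ as the matrix
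\begin{equation}
\frac14\begin{pmatrix}3&\sqrt3\\ \sqrt3&9\end{pmatrix}.
\end{equation}
The eigenvalues of this matrix are $(3\pm\sqrt3)/2$. On the orthogonal complement of its lower eigenvector, Eq.~(\ref{split}) gives
\[
A\geq0.31\,(3+\sqrt3)-1.52\ln2>0.41 .
\]
The claim follows from the min-max principle.

\textbf{Step 2. The norm of $A\phi_0$.} By Eq.~(\ref{action}), $A\phi_0=P+Q$, where
\begin{equation}
P=0.12\,t^2-0.76\,t+1.2-2.4\,u+0.456\,ut,\qquad Q=(2-1.2\,u)L_1-L_2.
\end{equation}
All integrals below run over $0<u<1$. Besides the table we need
\begin{equation}
\int L_1^2=2,\qquad\int uL_1^2=\frac74,\qquad\int u^2L_1^2=\frac{85}{54},\qquad\int\frac{L_1^2}{u}=2\zeta_3,
\end{equation}
and
\begin{equation}\label{mixed}
\int L_1L_2=\zeta_2+2\zeta_3-3,\qquad
\int uL_1L_2=\frac34\zeta_2+\zeta_3-\frac{25}{16},\qquad
\int L_2^2=\zeta_2^2-2\int L_1L_2.
\end{equation}
Eq.~(\ref{mixed}) follows by integration by parts. One uses $uL_2'=L_1$ and the primitives $u-(1-u)L_1$ of $L_1$ and $u/2+u^2/4-(1-u^2)L_1/2$ of $uL_1$. To six decimal places,
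\begin{eqnarray}
\int P^2&=&0.319963,\nonumber\\
\int PL_1&=&-0.752173,\qquad\int uPL_1=-0.639787,\qquad\int PL_2=-0.425909,\nonumber\\
\int PQ&=&2\int PL_1-1.2\int uPL_1-\int PL_2=-0.310693,\nonumber\\
\int Q^2&=&\frac{28}{15}-4\int L_1L_2+2.4\int uL_1L_2+\int L_2^2=0.374005.
\end{eqnarray}
Thus $\|A\phi_0\|^2<0.0726$. From Eq.~(\ref{moments}), $(\phi_0,A\phi_0)=0.62\times16.36-4.8\,\zeta_2-2.04>0.2075$. Consequently
\begin{equation}\label{temple}
\|A\phi_0\|^2-0.4\,(\phi_0,A\phi_0)<0.0726-0.0830<0.
\end{equation}

\textbf{Step 3. Temple's argument.} Suppose that $A$ has a spectral point $E_0\leq0$. By Step~1 all its other spectral points are at least $0.41$. Then $E(E-0.4)\geq0$ on the whole spectrum, so the left-hand side of Eq.~(\ref{temple}) is non-negative by the spectral theorem. This is a contradiction, and so $A>0$.

\subsection{Value of the SL coupling}

We have proved that
\begin{equation}\label{slres}
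0.6073<\lambda\leq0.62,\qquad 4.47<L_*<4.57.
\end{equation}
For $N=3$, Eq.~(\ref{slstar}) now gives
\begin{eqnarray}\label{slnum}
n_f=3:&&\quad0.305<\alpha_*^{SL}<0.313,\qquad0.809<\sup\Delta_{SL}<0.827,\nonumber\\
n_f=4:&&\quad0.330<\alpha_*^{SL}<0.338,\qquad0.874<\sup\Delta_{SL}<0.893.
\end{eqnarray}
For the one-loop coupling at an arbitrary cut-off, Eq.~(\ref{shift}) and the trial function (\ref{trial}) give
\begin{equation}\label{twoside}
\eta+4.47<\frac{1}{b\,\alpha^{SL}(\mu)}<2.09\,\eta+4.57.
\end{equation}
The left inequality holds for every admissible coupling. At one loop it says that the scale at which $\alpha_s$ should be frozen in BFKL always exceeds $9.3\,\mu$.

\section{Check on the PMS prediction for the DL coupling}

We take $N=3$ and $n_f=3$ in this Sect. The PMS value (\ref{pmsval}) is $0.22$ and corresponds to the intercept $0.43$. By Eq.~(\ref{dlres}), no cut-off and no admissible coupling gives more than $0.104$ and $0.297$ respectively. So, as a substitute for the running coupling in Eq.~(\ref{dleq}), the PMS value is too large by more than a factor of two.

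The discrepancy is greater at the PMS scale itself, $\eta=\pi$. There Eq.~(\ref{dlbound}) with $\theta=4/5$ gives $\Delta_{DL}<0.226$ and $\alpha^{DL}<0.061$. If the full coupling (\ref{aeff}) is used at this scale, the power growth disappears altogether. In that case
\begin{equation}
a(t)=\frac c\pi\left[\frac12-\frac\pi4+\arctan\frac{\pi}{\pi+t}\right].
\end{equation}
This function is convex and decreasing, with $a(0)=c/2\pi$ and $a(8)<0$. Hence $a\leq(c/2\pi)(1-t/8)$ for $t\leq8$, and $a<0$ beyond. Using $\psi^2(t)\leq t\int\psi'^2$, as in the Bargmann criterion~\cite{barg}, we find
\begin{equation}
\int_0^\infty dt\,a\psi^2\leq\frac{16c}{3\pi}\int_0^\infty dt\,\psi'^2 .
\end{equation}
Since $16c/(3\pi)<1$, Eq.~(\ref{dlvar}) gives $\Delta_{DL}=0$.

The second term in the numerator of Eq.~(\ref{dlvar}) explains these results. The ladder cannot stay at the scale where the coupling is largest. Even at $\eta\to0$, the ground state $te^{-ct/2}$ has mean value of $t$ equal to $3/c\approx10$.

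In Ref.~\cite{egt} the PMS value was tested against the intercept $0.38$, obtained from infrared evolution equations of the kind constructed in Ref.~\cite{egtint}. Those equations treat the running differently and include some single-logarithmic and non-ladder terms. That number is therefore not an intercept of Eq.~(\ref{dleq}), and our bound makes no statement about it.

\section{Check of the earlier estimates for the SL couplings}

The SL estimates of Ref.~\cite{egt} can now be replaced by theorems, and both are slightly sharpened.

\textbf{(i)} For a space-like argument the maximal coupling was estimated as $1/(4.33\,b)$. By Eq.~(\ref{slres}), the true supremum for Eq.~(\ref{bfkleq}) lies between $1/(4.57\,b)$ and $1/(4.47\,b)$.

\textbf{(ii)} For a time-like argument the estimate $0.11$ was obtained with $\eta\geq\sqrt{10}\,\pi$. Insert the last term of Eq.~(\ref{aeff}) in Eq.~(\ref{bfkleq}) with the same restriction. Eq.~(\ref{shift}) then gives $\alpha^{SL}<0.097$ for $n_f=3$ and $\alpha^{SL}<0.105$ for $n_f=4$.

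For the one-loop coupling, Eq.~(\ref{shift}) also improves the upper bound in Eq.~(\ref{ckb}) at every cut-off:
\begin{equation}\label{newck}
\Delta_{SL}<\frac{12\ln2}{\pi}\,\frac{\alpha_s(\mu^2)}{1+4.47\,b\,\alpha_s(\mu^2)}.
\end{equation}
For $\eta<3.4$, i.e. for $\mu$ below about $5.5\,\Lambda$, the right-hand side is smaller than the \emph{lower} bound in Eq.~(\ref{ckb}). That lower bound therefore fails for Eq.~(\ref{bfkleq}) in this range, and so does the conclusion that the intercept is unbounded. The lower bound was also discussed in Ref.~\cite{nzz}, in connection with a dipole equation with a finite gluon correlation radius.

\section{Comment on the range of validity}

Our results are exact for Eqs.~(\ref{dleq}) and (\ref{bfkleq}). They do not include the next-to-leading corrections to the kernels, or the non-ladder graphs needed for $g_1$. The suprema are approached as $\mu\to\Lambda$, where perturbation theory cannot be trusted to give physical intercepts~\cite{mt}. They should be read as the best possible cut-off independent bounds. For a given perturbative cut-off one should use Eqs.~(\ref{dlbound}) and (\ref{twoside}).

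The number $\lambda$ depends on how the cut-off is imposed. A common alternative restricts the whole integral in Eq.~(\ref{bfkleq}), including the virtual terms, to $k'>\mu$. The intercept stays bounded in that case as well. Eq.~(\ref{chid}) is replaced by
\[
\chi'=t+w-D,\qquad 0<w=\ln\frac{1+\sqrt{1+4u^2}}{2}<\frac12 .
\]
The Legendre spectrum gives $\langle D\rangle\geq2\langle1\rangle-2(\int\phi)^2$. Since $\int_0^\infty dt\,e^{-t}/(t+3/2)<1/2$, the Cauchy--Schwarz inequality gives $2(\int\phi)^2\leq\langle t+3/2\rangle$. Together they imply $\langle\chi'\rangle\leq2\langle t\rangle$, while $\phi=1$ gives $\langle\chi'\rangle>\langle t\rangle$. So Eq.~(\ref{slstar}) holds with $\lambda$ replaced by a number between $1$ and $2$.

Finally, we offer no counterpart of the space-like DL coupling of Ref.~\cite{egt}, which refers to Sudakov logarithms. With $\ell=\ln(Q^2/\mu^2)$, the Sudakov exponent is proportional to $\int_0^\ell dt\,(\ell-t)\alpha(t)$. This grows as $\ell\ln\ell$ for the running coupling and as $\ell^2$ for a fixed one, so no constant can match it asymptotically.

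\section{Summary}

We have defined the frozen coupling by requiring it to reproduce the intercept of the ladder with running coupling, and proved that it is bounded uniformly in the infrared cut-off. For the non-singlet DL ladder the sharp bound is $18\pi C_F/(11N-2n_f)^2$, about half of the PMS value. For the BFKL equation it is $1/(bL_*)$ with $4.47<L_*<4.57$. The latter result replaces a heuristic estimate by a proved enclosure. It also improves the Collins--Kwieci\'nski upper bound at every cut-off, and shows that the BFKL intercept remains finite at the Landau pole.

\begin{thebibliography}{99}

\bibitem{deur} A.~Deur, S.J.~Brodsky and G.F.~de~T\'eramond, Prog. Part. Nucl. Phys. 90 (2016) 1.

\bibitem{egt} B.I.~Ermolaev, M.~Greco and S.I.~Troyan, \emph{Comment on the frozen QCD coupling}, arXiv:1209.0564.

\bibitem{pms} P.M.~Stevenson, Phys. Rev. D 23 (1981) 2916.

\bibitem{egtint} B.I.~Ermolaev, M.~Greco and S.I.~Troyan, hep-ph/0009037.

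\bibitem{et} B.I.~Ermolaev and S.I.~Troyan, arXiv:1706.08371.

\bibitem{bfkl} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov. Phys. JETP 45 (1977) 199; I.I.~Balitsky and L.N.~Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.

\bibitem{hr} R.E.~Hancock and D.A.~Ross, Nucl. Phys. B 383 (1992) 575.

\bibitem{braun} M.A.~Braun, hep-ph/9410279.

\bibitem{ccss} M.~Ciafaloni, D.~Colferai, G.P.~Salam and A.M.~Sta\'sto, hep-ph/0307188.

\bibitem{lls} E.~Levin, L.~Lipatov and M.~Siddikov, arXiv:1608.03816.

\bibitem{ck} J.C.~Collins and J.~Kwieci\'nski, Nucl. Phys. B 316 (1989) 307.

\bibitem{gms} K.~Golec-Biernat, L.~Motyka and A.M.~Sta\'sto, hep-ph/0110325, Eqs.~(9), (36) and (38).

\bibitem{lov} C.~Lovelace, Nucl. Phys. B 95 (1975) 12.

\bibitem{kw} J.~Kwieci\'nski, Phys. Rev. D 26 (1982) 3293.

\bibitem{kl} L.N.~Lipatov, Sov. Phys. JETP 63 (1986) 904; R.~Kirschner and L.N.~Lipatov, Z. Phys. C 45 (1990) 477.

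\bibitem{mt} M.~McGuigan and C.B.~Thorn, hep-ph/9205211.

\bibitem{god} A.A.~Godizov, arXiv:0912.1744.

\bibitem{tuck} E.O.~Tuck, J. Fluid Mech. 18 (1964) 619.

\bibitem{mo} G.~Marchesini and E.~Onofri, hep-ph/0404242.

\bibitem{fpo} V.A.~Fateev, R.~De~Pietri and E.~Onofri, J. Phys. A 37 (2004) 11379.

\bibitem{temple} G.~Temple, Proc. Roy. Soc. A 119 (1928) 276.

\bibitem{emr} B.I.~Ermolaev, S.I.~Manayenkov and M.G.~Ryskin, hep-ph/9502262.

\bibitem{egtalpha} B.I.~Ermolaev, M.~Greco and S.I.~Troyan, hep-ph/9906276 and hep-ph/0104082.

\bibitem{barg} V.~Bargmann, Proc. Natl. Acad. Sci. USA 38 (1952) 961.

\bibitem{nzz} N.N.~Nikolaev, B.G.~Zakharov and V.R.~Zoller, hep-ph/9402324.

\end{thebibliography}

\end{document}
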